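\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[margin=1in]{geometry}

\newcommand{\p}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sN}{\mathscr{N}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Pluri-forms on terminal threefolds]{A short proof of Ou's theorem on rationally connected threefolds with non-zero pluri-forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ou proved that a projective rationally connected threefold with $\Q$-factorial terminal singularities and a non-zero reflexive pluri-form is fibered over $\p^1$, and that the multiplicities of the fibers determine all its pluri-forms. We give a shorter proof. It does not use the classification of $\Q$-conic bundles by Mori and Prokhorov: the fact that the base of such a bundle has Du Val singularities is deduced directly from Reid's Riemann--Roch formula.
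\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A complex projective variety $X$ is rationally connected when a general pair of its points lies on a rational curve. If such a variety is smooth, no positive tensor power of $\Omega^1_X$ has a non-zero section (see \cite[Cor.~IV.3.8]{Kol96}). On a normal variety one considers instead the sections of the reflexive hulls $(\Omega^1_X)^{[\otimes m]}$ with $m>0$, called \emph{pluri-forms}. The vanishing survives in the following cases.

\begin{thm}[{\cite[Thm.~3.3]{GKP14}, \cite[Thm.~5.1]{GKKP11}}]
Let $X$ be projective and rationally connected. If $X$ is factorial and canonical, all its pluri-forms vanish. If $X$ is klt, all its alternating pluri-forms vanish.
\end{thm}

Factoriality cannot be weakened to $\Q$-factoriality, even for surfaces (see \cite[Example~3.7]{GKP14}). Ou showed in \cite{Ou14} that on a rational surface with canonical singularities every pluri-form is produced by the multiple fibers of a ruling. He then obtained the following result for threefolds, which is the subject of this paper. For a fibration $p:X\to\p^1$ and a point $z\in\p^1$, write $m(p,z)$ for the least multiplicity of a component of $p^*z$.

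\begin{thm}[{\cite[Thm.~1.4]{Ou16}}]\label{main}
For a projective rationally connected threefold $X$ with $\Q$-factorial terminal singularities, the following are equivalent.
\begin{enumerate}
\item $H^0(X,(\Omega^1_X)^{[\otimes m]})\neq\{0\}$ for some $m>0$.
\item There is a fibration $p:X\to\p^1$, with smooth rationally connected surfaces as general fibers, such that $\sum_{z\in\p^1}\frac{m(p,z)-1}{m(p,z)}\geqslant2$.
\end{enumerate}
For $p$ as in \textup{(2)} and every $m>0$, pull-back gives an isomorphism
\[
H^0(X,(\Omega^1_X)^{[\otimes m]})\cong H^0(\p^1,\sO_{\p^1}(d_m)),\qquad
d_m=-2m+\sum_{z\in\p^1}\Big\lfloor\frac{(m(p,z)-1)m}{m(p,z)}\Big\rfloor .
\]
In particular this space has dimension $\max\{0,1+d_m\}$.
\end{thm}

The dimension is printed as $1+d_m$ in \cite{Ou16}. The maximum has to be understood there, since $d_1=-2$.

The proof in \cite{Ou16}, the only one known to us, runs a minimal model program and reaches a Mori fibration $X'\to Z$. Most of the work concerns the case $\dim Z=2$, and it has two parts. One is a study of the saturation of the pull-back of $\Omega^1_Z$ and of a log minimal model program on $Z$ (\cite[\S4.1]{Ou16}, which also applies to worse singularities). The other is an appeal to the following theorem, conjectured by Iskovskikh.

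\begin{thm}[{Mori--Prokhorov, \cite[\S1.2]{MP08}}]\label{duval}
Let $f:X\to Z$ be a fibration from a terminal threefold to a surface. If all fibers have dimension $1$ and $-K_X$ is $f$-ample, then $Z$ has canonical singularities.
\end{thm}

Mori and Prokhorov derive it from a long classification of germs of such fibrations, modelled on \cite{Mor88}. They also show that the singularities are of type $A$, which is not needed here.

We simplify both parts. The first one disappears: in the terminal case a pluri-form descends to a pluri-form on $Z$ itself, so the vanishing statement which excludes $\dim Z=0$ can be applied a second time, to the outcome of a minimal model program for $Z$. For the second, we prove Theorem~\ref{duval} by computing one second difference of Euler characteristics, once on the surface and once on the threefold. As far as we know this proof is new. We also prove the vanishing statement, without the Bogomolov--Sommese theorem and without the rational connectedness of log Fano varieties. Thus no result of \cite{Ou14}, \cite{Ou16} or \cite{MP08} is assumed. The general theorems that we use are stated in \S\ref{prelim}. Among them, Reid's formula depends on the local structure of terminal threefold singularities, as does \cite{MP08}.

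Several ideas are borrowed. The reduction to a Mori fibration and the elementary arguments for Lemma~\ref{descent}, Proposition~\ref{formula} and Lemma~\ref{regular} are those of \cite{Ou16}, in condensed form. Proposition~\ref{fano} is a special case of the vanishing theorem for Fano varieties in \cite{Ou14}. Our proof begins with the slope argument of \cite{GKP14,Ou14} and ends with Bogomolov's covering trick \cite{Bog79}. The base change in the proof of Theorem~\ref{duval} is adapted from \cite[\S2]{MP08}. Reid's formula was combined with relative vanishing and integrality by Kawakita for divisorial contractions \cite[\S2]{Kwk05}, and Mori and Prokhorov applied it to del Pezzo fibrations \cite{MP09}.

Fibrations over $\p^1$ are treated in \S\ref{curves} and Mori fibrations in \S\ref{mori}. Theorem~\ref{main} is proved in \S\ref{proof}.

\section{Preliminaries}\label{prelim}

All varieties are complex and quasi-projective. A \emph{fibration} is a surjective projective morphism of normal varieties with connected fibers. A \emph{Mori fibration} is a fibration $V\to T$ with $\dim T<\dim V$, relative Picard number $1$ and $-K_V$ relatively ample. We write $\Omega_V^{[r]}$ for the reflexive hull of $\bigwedge^r\Omega^1_V$.

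\subsection{Pluri-forms on normal varieties}

A \emph{rational pluri-form} on a normal variety $V$ is a rational section of $(\Omega^1_V)^{\otimes m}$ with $m>0$. It is a pluri-form exactly when it has no pole along any prime divisor, and it is then regular on the whole smooth locus. Consequently a birational map $V\dashrightarrow V'$ whose inverse contracts no divisor takes pluri-forms to pluri-forms.

\begin{lemma}\label{descent}
Let $f:V\to T$ be a fibration with smooth rationally connected general fibers. Then every pluri-form $\sigma$ on $V$ equals $f^*\tau$ for a unique rational pluri-form $\tau$ on $T$.
\end{lemma}

\begin{proof}
Shrink $T$ so that $T$ and $f$ are smooth. On a general fiber $F$, the bundle $\Omega^1_V|_F$ is an extension of $\Omega^1_F$ by the trivial bundle $f^*\Omega^1_T|_F$. Hence $(\Omega^1_V)^{\otimes m}/f^*(\Omega^1_T)^{\otimes m}$ restricts on $F$ to a successive extension of bundles $(\Omega^1_F)^{\otimes j}$ with $j>0$. These have no non-zero section, since $F$ is smooth and rationally connected. So $\sigma$ is a section of $f^*(\Omega^1_T)^{\otimes m}$, and we conclude by $f_*\sO_V=\sO_T$.
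\end{proof}

We need two general facts. First, let $V$ be normal, projective and $\Q$-factorial of dimension $d$, with an ample divisor $H$. For a torsion-free sheaf, let $\mu^{\max}$ be the maximum of $(\det\sF\cdot H^{d-1})/\operatorname{rank}\sF$ over its non-zero subsheaves $\sF$. Then (see \cite[Appendix~A]{GKP14})
\begin{equation}\label{slope}
\mu^{\max}\big((\Omega^1_V)^{[\otimes m]}\big)=m\,\mu^{\max}\big(\Omega^{[1]}_V\big).
\end{equation}
Second, if $W$ is projective with canonical singularities, sections of $\Omega_W^{[r]}$ extend to regular forms on a resolution (see \cite[Thm.~1.4]{GKKP11}). Canonical singularities are rational, so Hodge symmetry on the resolution gives
\begin{equation}\label{hodge}
h^0(W,\Omega_W^{[r]})=h^r(W,\sO_W).
\end{equation}

\subsection{Singularities and the minimal model program}\label{mmp}

Terminal threefolds have isolated singularities. A normal finite cover, \'etale in codimension $1$, of a terminal (resp.\ canonical) variety is terminal (resp.\ canonical). See \cite[Cor.~5.18, Prop.~5.20]{KM98}.

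A normal surface germ which is the image of a smooth germ under a finite holomorphic map is isomorphic to $(\C^2/G,0)$, for a finite group $G\subseteq GL_2(\C)$ acting freely outside the origin (see \cite[Satz~2.8]{Bri68} and \cite{Pri67}). It is canonical if $G\subseteq SL_2(\C)$. Two pointed varieties with isomorphic analytic germs have a common \'etale neighbourhood (see \cite[Cor.~2.6]{Art69}).

\begin{thm}[{\cite{Mor88}, \cite[Ch.~3]{KM98}}]\label{thm-mmp}
Let $V$ be a projective uniruled variety which is a $\Q$-factorial terminal threefold (resp.\ a canonical surface). Then there are a birational map $V\dashrightarrow V'$ whose inverse contracts no divisor and a Mori fibration $V'\to T$, where $V'$ is projective, $\Q$-factorial and terminal (resp.\ canonical). For surfaces, $V\to V'$ is a morphism. A line bundle on $V'$ of degree $0$ on a curve in a fiber is pulled back from $T$.
\end{thm}

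The next statement collects the Kawamata--Viehweg vanishing theorem and the basepoint-free theorem.

\begin{thm}[{\cite[Thm.~1-2-5, Rem.~1-2-6]{KMM87}, \cite[Thm.~2.70, Thm.~3.3]{KM98}}]\label{kv}
Let $L$ be a $\Q$-Cartier Weil divisor on a variety $V$ with canonical singularities.
\begin{enumerate}
\item If $h:V\to T$ is projective and $L-K_V$ is $h$-ample, then $R^ih_*\sO_V(L)=0$ for $i>0$.
\item If $V$ is projective and $L$ is ample, then $H^i(V,\sO_V(-L))=\{0\}$ for $i<\dim V$.
\item If $V$ is projective, $L$ is nef and $L-K_V$ is ample, then $L$ is semiample.
\end{enumerate}
\end{thm}

\subsection{Reid's Riemann--Roch formula}

A terminal threefold $Y$ has a finite basket of virtual quotient points $Q$, of type $\frac1{r_Q}(1,-1,b_Q)$ with $\gcd(r_Q,b_Q)=1$. Each $Q$ is attached to a point of $Y$, and $r_Q$ divides the index of $K_Y$ at that point. Near this point, any $\Q$-Cartier Weil divisor $L$ is linearly equivalent to $i_QK_Y$ for some $i_Q\geqslant0$ (see \cite[Cor.~5.2]{Kaw88}). In particular, if $nL$ is Cartier then $r_Q$ divides $ni_Q$. Put
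\[
B_Q(i)=\frac{\overline{ib_Q}\,\big(r_Q-\overline{ib_Q}\big)}{2r_Q},
\]
where the bar is the least non-negative residue modulo $r_Q$. Define $c_Q:\ZZ\to\Q$ by
\begin{equation}\label{recursion}
c_Q(0)=0,\qquad c_Q(i+1)-c_Q(i)=B_Q(i)-\frac{r_Q^2-1}{12r_Q}.
\end{equation}
This function has period $r_Q$.

\begin{thm}[{\cite[Thm.~10.2]{Rei87}}]\label{rr}
Let $L$ be a $\Q$-Cartier Weil divisor on a projective terminal threefold $Y$, and put $\chi(j)=\chi(Y,\sO_Y(jL))$. There is $\lambda\in\Q$ such that, for all $j\in\ZZ$,
\[
\chi(j)=\frac{L^3}{6}j^3-\frac{K_Y\cdot L^2}{4}j^2+\lambda j+\chi(0)+\sum_Qc_Q(ji_Q).
\]
\end{thm}

\section{Fibrations over the projective line}\label{curves}

We first count the pluri-forms when a fibration is given.

\begin{prop}\label{formula}
Let $p:X\to\p^1$ be a fibration with smooth rationally connected general fibers, and define $d_m$ as in Theorem~\ref{main}. Then $H^0(X,(\Omega^1_X)^{[\otimes m]})\cong H^0(\p^1,\sO_{\p^1}(d_m))$ for all $m>0$. This space is non-zero for some $m$ if and only if $\sum_z\frac{m(p,z)-1}{m(p,z)}\geqslant2$.
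\end{prop}

\begin{proof}
By Lemma~\ref{descent}, we have to find the rational sections $\tau$ of $(\Omega^1_{\p^1})^{\otimes m}$ such that $p^*\tau$ has no pole. Poles can only occur along components of fibers. Let $t$ be a local coordinate at $z$ and write $\tau=ut^{-k}(dt)^{\otimes m}$ with $u$ a unit. Let $E$ be a component of $p^*z$ of multiplicity $e$. At a general point of $E$ we have $t\circ p=w^e$ for an analytic coordinate $w$ defining $E$. So $p^*\tau$ has order $m(e-1)-ke$ along $E$, and this is non-negative if and only if $k\leqslant m(e-1)/e$. The smallest $e$ gives the strongest condition. Hence the admissible $\tau$ are the sections of
\[
mK_{\p^1}+\sum_z\Big\lfloor\frac{(m(p,z)-1)m}{m(p,z)}\Big\rfloor z ,
\]
a divisor of degree $d_m$. Finally $d_m\leqslant m\big(-2+\sum_z\frac{m(p,z)-1}{m(p,z)}\big)$, with equality when $m$ is divisible by all the $m(p,z)$.
\end{proof}

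The minimal model program will only provide a rational map to $\p^1$. The next lemma shows that it has no indeterminacy.

\begin{lemma}\label{regular}
Let $X$ be a normal projective $\Q$-factorial threefold with isolated singularities and let $p:X\dashrightarrow\p^1$ be dominant. Suppose that $\sigma=p^*\tau$ is a pluri-form on $X$ for some rational pluri-form $\tau\neq0$ on $\p^1$. Then $p$ is a morphism.
\end{lemma}

\begin{proof}
View $p$ as a rational function. It suffices to show that its divisors of zeros and of poles are disjoint. Suppose they meet. As they are $\Q$-Cartier, their intersection contains a curve, hence a smooth point $x$ of $X$. Take a resolution $\mu:\widetilde X\to X$ such that $q=p\circ\mu$ is a morphism. The fiber $\mu^{-1}(x)$ is connected and $q$ takes both values $0$ and $\infty$ on it. So there is a morphism $\gamma:C\to\mu^{-1}(x)$ from a smooth curve with $q\circ\gamma$ non-constant. Since $\sigma$ is regular at $x$ and $\mu\circ\gamma$ is constant, on a dense open subset of $C$ we get
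\[
0=\gamma^*\mu^*\sigma=(q\circ\gamma)^*\tau .
\]
The right-hand side is non-zero, a contradiction.
\end{proof}

\section{Mori fibrations and pluri-forms}\label{mori}

\subsection{The case where the base is a point}

\begin{prop}\label{fano}
A $\Q$-factorial Fano variety $V$ of Picard number $1$ with isolated canonical singularities has no non-zero pluri-form.
\end{prop}

\begin{proof}
Suppose it has one. By \eqref{slope}, $\Omega_V^{[1]}$ has a subsheaf of some rank $r>0$ and of non-negative slope. Its determinant gives an inclusion $\sO_V(L)\subseteq\Omega_V^{[r]}$, where the Weil divisor $L$ is ample or numerically trivial. As $-K_V$ is ample, $r<\dim V$.

By Theorem~\ref{kv}(3), some positive multiple $kL$ is Cartier and basepoint-free. A general $A\in|kL|$ is smooth, possibly empty, and misses the singular points of $V$. Let
\[
\pi:W=\operatorname{Spec}_V\bigoplus_{j=0}^{k-1}\sO_V(-jL)\longrightarrow V
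\]
be the associated cyclic cover (see \cite[Def.~2.52]{KM98}). It is normal, smooth over the smooth locus of $V$, and \'etale in codimension $1$ away from $A$. So its connected components have canonical singularities. The tautological section of $\sO_W(\pi^*L)$ and the inclusion above give a non-zero section of $\Omega_W^{[r]}$. By \eqref{hodge},
\[
\bigoplus_{j=0}^{k-1}H^r(V,\sO_V(-jL))=H^r(W,\sO_W)\neq\{0\}.
\]
But every summand vanishes. If $jL\equiv0$ this is Theorem~\ref{kv}(1), because $r>0$. If $jL$ is ample it is Theorem~\ref{kv}(2), because $r<\dim V$.
\end{proof}

\subsection{The case where the base is a surface}

We begin with Theorem~\ref{duval}. The idea is the following. After a base change, the surface has a singular point of type $\frac1n(a,1)$, with $0<a<n$ and $n$ a prime power, and we want $a=n-1$. The defect of Riemann--Roch for a coordinate curve through this point is $a/n$. The same defect can be computed on the threefold, where the next lemma shows that it is at least $(n-1)/n$.

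\begin{lemma}\label{defect}
Let $n>1$ be a power of a prime $\ell$. Let $L$ be a Weil divisor on a projective terminal threefold $Y$ such that $nL$ is Cartier and $L^3=0$. Put $\chi(j)=\chi(Y,\sO_Y(jL))$ and
\[
\delta=-\tfrac12K_Y\cdot L^2-\big(\chi(1)+\chi(-1)-2\chi(0)\big).
\]
If the denominator of $\delta$ in lowest terms is $n$, then $\delta\geqslant(n-1)/n$.
\end{lemma}

\begin{proof}
The function $B_Q$ is even and $B_Q(0)=0$, so \eqref{recursion} gives $c_Q(i)+c_Q(-i)=-B_Q(i)$. By Theorem~\ref{rr},
\[
\delta=\sum_QB_Q(i_Q).
\]
Put $e_Q=\gcd(r_Q,i_Q)$ and $n_Q=r_Q/e_Q$. Then $n_Q$ divides $n$, so either $n_Q=n$ or $n_Q$ divides $N=n/\ell$. We have $\overline{i_Qb_Q}=e_Qu_Q$ with $0\leqslant u_Q<n_Q$ and $\gcd(u_Q,n_Q)=1$. Thus
\[
B_Q(i_Q)=e_Q\frac{u_Q(n_Q-u_Q)}{2n_Q}\geqslant e_Q\frac{n_Q-1}{2n_Q}.
\]
It is therefore enough to show that the integer $e=\sum_{n_Q=n}e_Q$ is at least $2$. We use the fact that $\chi$ takes integer values.

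Suppose $e=0$. Then every function $j\mapsto c_Q(ji_Q)$ has period $N$, and Theorem~\ref{rr} gives
\[
\chi(N+1)-\chi(N)-\chi(1)+\chi(0)=-\tfrac N2K_Y\cdot L^2\equiv N\delta\pmod\ZZ .
\]
This is impossible, as $N\delta\notin\ZZ$.

Suppose $e=1$. Removing the bars in the definition of $B_Q(i)$ changes it by an integer. So by \eqref{recursion}, $c_Q(i)$ is congruent modulo $\ZZ$ to a polynomial in $i$ with leading term $-b_Q^2i^3/(6r_Q)$. Taking a third difference in Theorem~\ref{rr}, and using $L^3=0$, we find
\[
\chi(3)-3\chi(2)+3\chi(1)-\chi(0)\equiv-\sum_Q\frac{b_Q^2i_Q^3}{r_Q}\pmod\ZZ .
\]
Exactly one $Q$ has $n_Q=n$. For it $r_Q=n$ and $b_Qi_Q$ is prime to $n$, so its term has denominator $n$. The denominators of the other terms divide $N$. Hence the sum is not an integer, which is again impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{duval}]
Fix $o\in Z$. A general hyperplane section of $X$ is smooth and meets $f^{-1}(o)$ in a non-empty finite set. Its germ at a point of this set is finite over $(Z,o)$. By \S\ref{mmp}, $(Z,o)\cong(\C^2/G,0)$ with $G$ acting freely outside the origin. We show that $G\subseteq SL_2(\C)$. A finite group is generated by its elements of prime power order, so consider $g\in G$ of prime power order $n>1$. In suitable coordinates
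\[
g(x,y)=(\zeta^ax,\zeta y),\qquad 0<a<n,\quad\gcd(a,n)=1,
\]
where $\zeta$ is a primitive $n$-th root of unity. We must prove that $a=n-1$.

\smallskip
\emph{Step 1: a projective model.} Let $(U,u)$ be a connected affine common \'etale neighbourhood of $(Z,o)$ and $(\C^2/G,0)$ in which $u$ is the only point over $0$. Put $S_0=U\times_{\C^2/G}\C^2/\langle g\rangle$. This surface is \'etale over $\C^2/\langle g\rangle$ and has a single point $s$ over $u$. The finite map $S_0\to U$ is \'etale outside $s$. The curve $\{x=0\}/\langle g\rangle=\operatorname{Spec}\C[y^n]$ is smooth, and we let $D_0$ be the component through $s$ of its preimage in $S_0$.

Let $Y_0$ be the normalisation of the component of $X\times_ZS_0$ which dominates $S_0$. The finite map $Y_0\to X\times_ZU$ is \'etale outside the fiber over $u$, which is a curve. Hence $Y_0$ is terminal and $-K_{Y_0}$ is ample over $S_0$.

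Compactify, and resolve singularities outside $S_0$ and $Y_0$. We obtain a fibration $h:Y\to S$ of projective varieties with $h^{-1}(S_0)=Y_0$, such that $Y$ is terminal, $S\setminus\{s\}$ is smooth, and the closure $D$ of $D_0$ is a smooth curve. The divisor $nD$ is Cartier, $D$ is Cartier outside $s$, and $h^{-1}(s)$ contains no divisor. So $L=h^*D$ is an integral Weil divisor and $nL$ is Cartier. General fibers of $h$ are smooth rational curves, whence
\[
L^3=0,\qquad -K_Y\cdot L^2=2D^2 .
\]
Define $\chi(j)$ and $\delta$ as in Lemma~\ref{defect}.

\smallskip
\emph{Step 2: passing to the surface.} We have $h_*\sO_Y(jL)=\sO_S(jD)$. Indeed, a local section of the left-hand side is constant on general fibers, so it is a rational function $\varphi$ on $S$, and $\operatorname{div}\varphi+jD$ is effective if and only if its pull-back is.

For $i>0$, Theorem~\ref{kv}(1) shows that $R^ih_*\sO_Y(jL)$ is supported on $S\setminus S_0$. This set has dimension at most $1$, and $D$ is Cartier near it. So this sheaf is $R^ih_*\sO_Y\otimes\sO_S(jD)$, and its Euler characteristic is a polynomial of degree at most $1$ in $j$. Such terms do not contribute to a second difference. By the Leray spectral sequence,
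\begin{align*}
\chi(1)+\chi(-1)-2\chi(0)&=\chi(\sO_S(D))+\chi(\sO_S(-D))-2\chi(\sO_S)\\
&=\chi(\sN)-\chi(\sO_D),
\end{align*}
where $\sN$ is the $\sO_D$-module $\sO_S(D)/\sO_S$.

\smallskip
\emph{Step 3: computing on the curve.} Outside $s$, the sheaf $\sN$ is the normal bundle of $D$. Near $s$ it is the \'etale pull-back of the $g$-invariant part of $x^{-1}\C[x,y]/\C[x,y]$, which is the free $\C[y^n]$-module generated by $y^a/x$. So $\sN$ is a line bundle on $D$, and $\chi(\sN)-\chi(\sO_D)=\deg\sN$. The multiplication map $\sN^{\otimes n}\to\sO_S(nD)|_D$ is an isomorphism outside $s$. At $s$ it vanishes to order $a$, because $(y^a/x)^n=(y^n)^a\,x^{-n}$ and $y^n$ is a local parameter on $D$. Therefore $nD^2=n\deg\sN+a$, and
\[
\delta=D^2-\deg\sN=\frac an .
\]
Lemma~\ref{defect} now gives $a\geqslant n-1$, so $a=n-1$.
\end{proof}

We can now transfer a pluri-form from the threefold to the surface.

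\begin{prop}\label{conic}
Let $f:X\to Z$ be a Mori fibration from a projective $\Q$-factorial terminal threefold to a surface. Then $Z$ has canonical singularities, and every pluri-form on $X$ is the pull-back of a pluri-form on $Z$.
\end{prop}

\begin{proof}
A prime divisor contained in a fiber would have degree $0$ on general fibers. A multiple of it would then be the pull-back of a non-zero effective divisor on $Z$ (Theorem~\ref{thm-mmp}), which is absurd. So all fibers are curves, and $Z$ is canonical by Theorem~\ref{duval}.

Let $\sigma$ be a pluri-form on $X$. By Lemma~\ref{descent}, $\sigma=f^*\tau$ with $\tau$ rational. Let $C\subseteq Z$ be a general very ample curve. It meets every curve in $Z$, so it suffices to show that $\tau$ is regular at each point $z\in C$.

The curve $C$ avoids the singular points of $Z$ and the images of those of $X$. By Bertini's theorem, $C$ and $T=f^{-1}(C)$ are smooth. Regard the fiber $F$ over $z$ as a divisor on $T$. Then $K_T\cdot F=-2$, and $K_T\cdot\Gamma=K_X\cdot\Gamma$ is a negative integer for each component $\Gamma$ of $F$. If no component had multiplicity $1$, we would have $F=2\Gamma$ with $K_T\cdot\Gamma=-1$ and $\Gamma^2=0$. This cannot happen, since $K_T\cdot\Gamma+\Gamma^2$ is even. So $F$ is smooth at some point, and $f$ is a submersion there. Hence $f$ has a holomorphic section $\nu$ near $z$, and $\tau=\nu^*\sigma$ is regular at $z$.
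\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}

Proposition~\ref{formula} gives the implication $(2)\Rightarrow(1)$ and the isomorphism. It remains to prove $(1)\Rightarrow(2)$.

Let $\sigma\neq0$ be a pluri-form on $X$. Theorem~\ref{thm-mmp} provides $\phi:X\dashrightarrow X'$ and a Mori fibration $f:X'\to Z$. The form $\sigma$ is also a pluri-form on $X'$, and $Z$ is rationally connected. Proposition~\ref{fano} shows that $\dim Z>0$. We claim that there is a fibration $p':X'\to\p^1$ whose general fibers are rational surfaces.

If $\dim Z=1$, then $Z\cong\p^1$ and general fibers of $f$ are del Pezzo surfaces, so we take $p'=f$.

If $\dim Z=2$, then $Z$ is a canonical surface with a non-zero pluri-form, by Proposition~\ref{conic}. Apply Theorem~\ref{thm-mmp} to $Z$ to get a birational morphism $Z\to Z'$ and a Mori fibration $Z'\to T$. The surface $Z'$ still has a non-zero pluri-form. By Proposition~\ref{fano} again, $T$ is not a point, so $T\cong\p^1$. Let $p'$ be the composition $X'\to Z\to Z'\to T$. A general fiber of $p'$ is fibered in rational curves over a rational curve, so it is rational. This proves the claim.

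Since $X'$ has isolated singularities, general fibers of $p'$ are smooth. By Lemma~\ref{descent}, $\sigma$ is the pull-back of a rational pluri-form on $\p^1$. Lemma~\ref{regular} then shows that $p=p'\circ\phi:X\to\p^1$ is a morphism. It is a fibration, because $\C(\p^1)$ is algebraically closed in $\C(X)=\C(X')$. Its general fibers are smooth, as $X$ has isolated singularities, and they are birational to those of $p'$, hence rationally connected. Finally, since $\sigma\neq0$, Proposition~\ref{formula} gives $\sum_z\frac{m(p,z)-1}{m(p,z)}\geqslant2$. \qed

\begin{thebibliography}{GKKP11}

\bibitem[Art69]{Art69} M. Artin, \emph{Algebraic approximation of structures over complete local rings}, Publ. Math. IH\'ES \textbf{36} (1969), 23--58.

\bibitem[Bog79]{Bog79} F. Bogomolov, \emph{Holomorphic tensors and vector bundles on projective varieties}, Math. USSR Izv. \textbf{13} (1979), 499--555.

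\bibitem[Bri68]{Bri68} E. Brieskorn, \emph{Rationale Singularit\"aten komplexer Fl\"achen}, Invent. Math. \textbf{4} (1968), 336--358.

\bibitem[GKKP11]{GKKP11} D. Greb, S. Kebekus, S. Kov\'acs and T. Peternell, \emph{Differential forms on log canonical spaces}, Publ. Math. IH\'ES \textbf{114} (2011), 87--169.

\bibitem[GKP14]{GKP14} D. Greb, S. Kebekus and T. Peternell, \emph{Reflexive differential forms on singular spaces. Geometry and cohomology}, J. Reine Angew. Math. \textbf{697} (2014), 57--89.

\bibitem[Kaw88]{Kaw88} Y. Kawamata, \emph{Crepant blowing-up of $3$-dimensional canonical singularities and its application to degenerations of surfaces}, Ann. of Math. \textbf{127} (1988), 93--163.

\bibitem[KM98]{KM98} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[KMM87]{KMM87} Y. Kawamata, K. Matsuda and K. Matsuki, \emph{Introduction to the minimal model problem}, Adv. Stud. Pure Math. \textbf{10} (1987), 283--360.

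\bibitem[Kol96]{Kol96} J. Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[Kwk05]{Kwk05} M. Kawakita, \emph{Three-fold divisorial contractions to singularities of higher indices}, Duke Math. J. \textbf{130} (2005), 57--126.

\bibitem[Mor88]{Mor88} S. Mori, \emph{Flip theorem and the existence of minimal models for $3$-folds}, J. Amer. Math. Soc. \textbf{1} (1988), 117--253.

\bibitem[MP08]{MP08} S. Mori and Yu. Prokhorov, \emph{On $\Q$-conic bundles}, Publ. Res. Inst. Math. Sci. \textbf{44} (2008), 315--369.

\bibitem[MP09]{MP09} S. Mori and Yu. Prokhorov, \emph{Multiple fibers of del Pezzo fibrations}, Proc. Steklov Inst. Math. \textbf{264} (2009); arXiv:0806.3809.

\bibitem[Ou14]{Ou14} W. Ou, \emph{Singular rationally connected surfaces with non-zero pluri-forms}, Michigan Math. J. \textbf{63} (2014); arXiv:1301.0915.

\bibitem[Ou16]{Ou16} W. Ou, \emph{Singular rationally connected threefolds with non-zero pluri-forms}, Nagoya Math. J. (2016). Numbering follows arXiv:1401.2014.

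\bibitem[Pri67]{Pri67} D. Prill, \emph{Local classification of quotients of complex manifolds by discontinuous groups}, Duke Math. J. \textbf{34} (1967), 375--386.

\bibitem[Rei87]{Rei87} M. Reid, \emph{Young person's guide to canonical singularities}, Proc. Sympos. Pure Math. \textbf{46} (1987), 345--414.

\end{thebibliography}

\end{document}
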